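# A short proof of the stochastic representation theorem for sublinear semigroups with non-local generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Criens and Niemann proved that a jointly continuous sublinear Markovian semigroup, whose generator is a non-local Hamilton–Jacobi–Bellman operator with Lipschitz coefficients, is the upper expectation over all semimartingale laws with the corresponding characteristics. Their proof rests on a non-local comparison theorem and on dynamic programming by measurable selection. We give a proof that needs only Itô calculus and the basic theory of Lipschitz stochastic differential equations. One elementary smoothing lemma yields the representation, joint continuity, uniqueness, and the comparison theorem itself. Three hypotheses of the original theorem turn out to be unnecessary.

## 1. Statement and background

### Setting

Let $F$ be a nonempty set and $Z$ a Lusin space. Let $h:\mathbb R^d\to\mathbb R^d$ be a Lipschitz truncation function, so $h$ is bounded and $h(y)=y$ near $0$. For each $f\in F$ we are given a measure $\nu_f$ on $Z$ and coefficients $b_f(x)\in\mathbb R^d$, $\sigma_f(x)\in\mathbb R^{d\times d'}$ and $k_f(x,z)\in\mathbb R^d$, the last Borel in $z$. For bounded $\phi\in C^2(\mathbb R^d)$, writing $k=k_f(x,z)$, put

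$$
A_f\phi(x)=b_f(x)\cdot\nabla\phi(x)+\tfrac12\operatorname{tr}\big[\sigma_f\sigma_f^*(x)\nabla^2\phi(x)\big]+\int\big[\phi(x+k)-\phi(x)-h(k)\cdot\nabla\phi(x)\big]\nu_f(dz), \tag{1}
$$

and $G\phi=\sup_{f\in F}A_f\phi$.

Let $\Theta_f(x)$ be the Lévy triplet in (1). It consists of $b_f(x)$, $\sigma_f\sigma_f^*(x)$, and the image of $\nu_f$ under $k_f(x,\cdot)$ restricted to $\mathbb R^d\setminus\{0\}$. Let $\mathcal R(x)$ be the set of laws $P$ on the Skorokhod space under which the canonical process $X$ is a semimartingale started at $x$, with absolutely continuous characteristics whose densities lie in $\{\Theta_f(X_t):f\in F\}$ outside a $dt\otimes P$-null set. Define

$$
S_t\psi(x)=\sup_{P\in\mathcal R(x)}E^P[\psi(X_t)],\qquad \psi\in C_b=C_b(\mathbb R^d).
$$

**Hypothesis (H).** There are a Borel function $\gamma:Z\to[0,\infty)$ and a constant $C$ such that, for all $f,x,y,z$:

- **(H1)** $\int(\gamma^2\wedge1)\,d\nu_f\le C$, and $\lambda_R:=\sup_f\nu_f(\gamma>R)\to0$ as $R\to\infty$.
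- **(H2)** $|b_f(0)|+|\sigma_f(0)|\le C$ and $|k_f(0,z)|\le\gamma(z)$.
- **(H3)** $|k_f(x,z)-k_f(y,z)|\le\gamma(z)|x-y|$ and $|\tilde b_f(x)-\tilde b_f(y)|+|\sigma_f(x)-\sigma_f(y)|\le C|x-y|$.

Here
$$\tilde b_f(x)=b_f(x)+\int\big[1_{\{\gamma\le1\}}k-h(k)\big]\,d\nu_f .$$
Since $|k|\le\gamma(1+|x|)$ and $|y-h(y)|=O(|y|^2)$, the integrand is $O\big((\gamma^2\wedge1)(1+|x|)^2\big)$. So $\tilde b_f$ is well defined and $\sup_f|\tilde b_f(0)|<\infty$.

A *sublinear Markovian semigroup* on $C_b$ is a family of monotone, sublinear, constant-preserving maps $T_t:C_b\to C_b$ with $T_0=\mathrm{id}$ and $T_sT_t=T_{s+t}$. Any monotone, sublinear, constant-preserving map commutes with adding constants, and is therefore a contraction for the supremum norm $\|\cdot\|$.

We write $u(t)=u(t,\cdot)$. An upper semicontinuous $u$ on $\mathbb R_+\times\mathbb R^d$ is a (viscosity) *subsolution* of $\partial_tu=Gu$ if $\partial_t\phi\le G\phi$ at $(t,x)$ whenever $t>0$, $\phi\in C_b^\infty(\mathbb R_+\times\mathbb R^d)$, $\phi\ge u$ and $\phi(t,x)=u(t,x)$. *Supersolutions* are lower semicontinuous and are defined with both inequalities reversed.

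**Theorem 1.** *Assume (H).*

**(a)** *Every $\mathcal R(x)$ is nonempty, and $(S_t)$ is a sublinear Markovian semigroup on $C_b$ such that*

- *(i) $(t,x)\mapsto S_t\psi(x)$ is continuous for every $\psi\in C_b$;*
- *(ii) $\lim_{t\downarrow0}t^{-1}(S_t\phi(x)-\phi(x))=G\phi(x)$ for all $\phi\in C_c^\infty(\mathbb R^d)$ and all $x$.*

**(b)** *It is the only sublinear Markovian semigroup on $C_b$ with properties (i) and (ii).*

**(c)** *For $\psi\in C_b$, the function $S_t\psi(x)$ is the unique bounded viscosity solution of $\partial_tu=Gu$, $u(0)=\psi$. Moreover, if $u$ is a bounded subsolution, $v$ is a bounded supersolution and $u(0)\le\psi\le v(0)$, then $u(t)\le S_t\psi\le v(t)$ for all $t$.*

### Previous results

Parts (a) and (b) are the main theorem of Criens and Niemann [CN, Theorem 3.14]. The first sentence of (c) is their Theorem 3.7(iii). They assume (H) and three further conditions:

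- **(E1)** The set $\{(x,\Theta_f(x)):x\in\mathbb R^d,\ f\in F\}$ is Borel.
- **(E2)** $\sup_f\int_{\{\gamma\le\kappa\}}\gamma^2\,d\nu_f\to0$ as $\kappa\downarrow0$.
- **(E3)** The symbols $q_f$ of the $A_f$ satisfy $\sup_f\sup_{|x|\le r,\,|\xi|\le1/r}|q_f(x,\xi)|\to0$ as $r\to\infty$.

Their proof takes the semigroup property of $S$ from dynamic programming for upper semianalytic functions. It uses Kühn's maximal inequality [K1] to show that the semicontinuous envelopes of $S_t\psi(x)$ are sub- and supersolutions. It then adapts Hollender's non-local comparison theorem [Ho], and uses results of [Ho, K2] to treat a competing semigroup.

Earlier versions of the theorem cover diffusions [LN], convolution semigroups [K2], and compact control sets with convex sets of characteristics [CN2]. Three other approaches are relevant.

- The comparison principle of [DFKN] uses couplings and a test-function form of the Crandall–Ishii lemma.
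- The uniqueness theory of [BDKN] avoids viscosity solutions. It works with $\Gamma$-generators and further assumptions on the semigroups.
- The representation theory of [PCP] needs no Lipschitz condition. It is restricted to local operators, and its uniqueness theorem assumes uniqueness of viscosity solutions.

I know of no proof of the theorem in this generality other than that of [CN].

### What is new

Sections 2–5 contain the whole proof of Theorem 1. They use no previously known comparison theorem, no form of the Crandall–Ishii lemma, no measurable selection theorem, and no maximal inequality.

The central step is Lemma 4. The usual $L^2$ estimate for two solutions of a Lipschitz equation shows that *all small translates* of one inf-convolution of the Nisio semigroup satisfy the supermartingale inequality for every control. The inf-convolution can therefore be mollified, which gives a classical supersolution.

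The proof does not use (E1)–(E3). Condition (E3) excludes the Ornstein–Uhlenbeck drift $b(x)=-x$ and the uncertain volatility model $\sigma_f(x)=fx$, $f\in[1,2]$. Both are covered by Theorem 1.

Several ideas are borrowed. The envelope in Section 3 is Nisio's [Ni]; see also [NR]. Describing a value function through smooth supersolutions goes back to Fleming and Vermes [FV]. Averaging translates is the idea behind Krylov's "shaking the coefficients" [Kr], used with jumps in [JKL, Se]. Here an explicit inf-convolution (cf. [LL]) replaces Krylov's auxiliary Bellman equation. Comparing viscosity solutions directly with a value function goes back to Lions [Li]. The argument that semigroup orbits are viscosity solutions is classical [LN, Ho].

## 2. Preliminaries

Let $\mathcal D=C_c^\infty(\mathbb R^d)+\mathbb R$. Formula (1) remains true with $\tilde b_f$ in place of $b_f$ and $1_{\{\gamma\le1\}}k$ in place of $h(k)$. We use it in this form.

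**Lemma 2.** *For $\phi\in\mathcal D$, the functions $A_f\phi$, $f\in F$, are uniformly bounded and equicontinuous at each point. In particular $G\phi\in C_b$.*

*Proof.* Let $R\ge1$. The integral over $\{\gamma>R\}$ is at most $2\|\phi\|\lambda_R$ in absolute value. The rest of $A_f\phi$ is bounded and Lipschitz on each ball, uniformly in $f$. This is clear for the local terms and for the region $\{1<\gamma\le R\}$, which has mass at most $C$. On $\{\gamma\le1\}$ the integrand is $\int_0^1(1-s)\nabla^2\phi(x+sk)[k,k]\,ds$, whose size and Lipschitz constant on a ball are $O(\gamma^2)$. Since $\lambda_R\to0$, we get equicontinuity and local boundedness.

For the global bound, subtract a constant so that $\phi$ vanishes outside $\{|x|\le r\}$. If $|x|\ge2r+1$ and $|x+k|\le r$, then $|k|\ge(1+|x|)/2$, so $\gamma\ge1/2$. Hence $|A_f\phi(x)|\le\|\phi\|\,\nu_f(\gamma\ge\frac12)\le4C\|\phi\|$ for such $x$. ∎

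**An Itô inequality.** Let $P\in\mathcal R(x)$, $w\in C_b^\infty([0,t]\times\mathbb R^d)$ and $g\in C_b$, with $Gw-\partial_tw\le g$. Then

$$
E^P[w(0,X_t)]\le w(t,x)+\int_0^tE^P[g(X_s)]\,ds. \tag{2}
$$

Indeed, by Itô's formula, $w(t-s,X_s)$ is a local martingale plus an absolutely continuous process. For almost every $(s,\omega)$, the density of the latter equals $(A_fw-\partial_tw)(t-s,X_s)$ for some $f$, and so is at most $g(X_s)$. No measurable choice of $f$ is needed. Thus $w(t-s,X_s)-\int_0^sg(X_r)\,dr$ is a bounded local supermartingale, which gives (2).

**Constant controls.** Fix $f$. We may discard $\{\gamma=0\}$, where $k_f=0$, so $\nu_f$ is $\sigma$-finite. Let $B$ be a Brownian motion and $\mu$ an independent Poisson random measure with intensity $dt\otimes\nu_f$. Let $\tilde\mu$ be the compensated measure. Consider

$$
dX=\tilde b_f(X)\,dt+\sigma_f(X)\,dB+\int_{\{\gamma\le1\}}k_f(X_-,z)\,\tilde\mu(dt,dz)+\int_{\{\gamma>1\}}k_f(X_-,z)\,\mu(dt,dz). \tag{3}
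$$

The first three coefficients are Lipschitz, the third as a map into $L^2(1_{\{\gamma\le1\}}\nu_f)$. The last term has finite jump rate. We use the standard theorem that such an equation has a unique strong solution $X^x$ for each starting point $x$, and that these solutions form a Markov family [IW, Theorem IV.9.1; Ap, Chapter 6].

The differential characteristics of $X^x$ are $\Theta_f(X^x_-)$. Write $Q^f_tg(x)=E[g(X^x_t)]$. Itô's formula and Lemma 2 give

$$
Q^f_t\phi-\phi=\int_0^tQ^f_sA_f\phi\,ds,\qquad\phi\in\mathcal D. \tag{4}
$$

In particular $t^{-1}(Q_t^f\phi-\phi)\to A_f\phi$ pointwise as $t\downarrow0$.

**Truncation.** For $R\ge1$, the *truncated model* has the same $\tilde b_f,\sigma_f,k_f$ and the measures $1_{\{\gamma\le R\}}\nu_f$. It again satisfies (H). Its solutions agree with the original ones until the first point of $\mu$ in $\{\gamma>R\}$. This point occurs by time $t$ with probability at most $\lambda_Rt$.

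Put $V(x)=1+|x|^2$. In a truncated model there is $c>0$, independent of $f$, such that solutions driven by the same noise satisfy

$$
Q^f_tV\le e^{ct}V, \tag{5}
$$

$$
E\big[|X^x_t-a-X^y_t|^2+\delta^2\big]\le e^{ct}\big(|x-a-y|^2+\delta^2\big)\qquad\text{whenever }a\in\mathbb R^d,\ |a|\le\delta. \tag{6}
$$

To prove (6), let $D=X^x-a-X^y$, and let $\Delta$ denote the difference of a coefficient at $X^x$ and at $X^y$. The drift of $|D|^2$ is

$$
2D\cdot\Delta\tilde b_f+|\Delta\sigma_f|^2+\int_{\{\gamma\le R\}}\big(|\Delta k_f|^2+2\cdot1_{\{\gamma>1\}}D\cdot\Delta k_f\big)\,d\nu_f .
$$

Since $|X^x-X^y|\le|D|+\delta$ and $\int_{\{\gamma\le R\}}\gamma^2d\nu_f\le CR^2$, this is at most $c(|D|^2+\delta^2)$ with $c=c(C,R)$. So $e^{-ct}(|D_t|^2+\delta^2)$ is a nonnegative local supermartingale, which proves (6). The same computation for $|X^x|^2$, using linear growth and enlarging $c$, proves (5).

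Take $a=0$ and $\delta=0$ in (6), and then let $R\to\infty$. Since $X^x$ has no fixed jump times, we obtain for the original model:

$$
(t,x)\mapsto X^x_t\quad\text{is continuous in probability.} \tag{7}
$$

## 3. Switching finitely many times

For a finite nonempty $\Lambda\subset F$ and bounded Borel $g$, put $J^\Lambda_sg=\max_{f\in\Lambda}Q^f_sg$. For a partition $\pi=\{0=t_0<\dots<t_n=t\}$ with steps $s_j=t_j-t_{j-1}$, put $J^\Lambda_\pi=J^\Lambda_{s_1}\cdots J^\Lambda_{s_n}$. Define

$$
N_tg=\sup_{\Lambda,\pi}J^\Lambda_\pi g,\qquad N_0g=g .
$$

All these maps are monotone, sublinear and constant-preserving. By (7), $J_s^\Lambda$ preserves $C_b$.

**Lemma 3.** *Let $\psi\in C_b$. Then $(t,x)\mapsto N_t\psi(x)$ is lower semicontinuous, $N_{s+t}\psi=N_sN_t\psi$, and $N_t\psi\le S_t\psi$.*

*Proof.* For a fixed partition $\pi$ of $[0,1]$, the function $(t,x)\mapsto J^\Lambda_{t\pi}\psi(x)$ is continuous, by (7) and induction on the number of steps. Taking the supremum gives lower semicontinuity.

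Since $J^\Lambda_{s+s'}\le J^\Lambda_sJ^\Lambda_{s'}$, the operator $J^\Lambda_\pi$ increases when $\pi$ is refined or $\Lambda$ is enlarged. Hence
$$N_{s+t}\psi=\sup J^\Lambda_\pi J^{\Lambda'}_{\pi'}\psi,$$
where $\pi$ partitions $[0,s]$ and $\pi'$ partitions $[0,t]$. The continuous functions $J^{\Lambda'}_{\pi'}\psi$ form an upward directed family. By the Lindelöf property, a sequence of them increases to $N_t\psi$. By monotone convergence, the supremum over $(\Lambda',\pi')$ is therefore $J^\Lambda_\pi N_t\psi$. This proves the semigroup identity.

For the last claim, fix $\Lambda$ and $\pi$. Put $g_n=\psi$ and $g_{j-1}=J^\Lambda_{s_j}g_j$. Order $\Lambda$, and let $f_j(y)$ be the first maximiser of $Q^f_{s_j}g_j(y)$ in $\Lambda$. This is a Borel function of $y$.

Take independent noises for the elements of $\Lambda$. Start $Y$ at $x$, and on $(t_{j-1},t_j]$ let it solve (3) with index $f_j(Y_{t_{j-1}})$. Keep the last index after time $t$. The Markov property gives $E[g_j(Y_{t_j})]=E[g_{j-1}(Y_{t_{j-1}})]$, so $E[\psi(Y_t)]=J^\Lambda_\pi\psi(x)$.

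The differential characteristics of $Y$ are $\Theta_f(Y_-)$, with $f$ the current index. They are predictable functionals of the path of $Y$. By the martingale characterisation of characteristics [JS, Theorem II.2.42], they are also those of the law of $Y$. This law therefore belongs to $\mathcal R(x)$. ∎

## 4. The smoothing lemma

**Lemma 4.** *Let $\psi\in C_b$ with $0\le\psi\le1$, let $(t_0,x_0)\in\mathbb R_+\times\mathbb R^d$, and let $\varepsilon>0$. There is a smooth $w:\mathbb R_+\times\mathbb R^d\to[0,2]$, equal to $2$ outside a compact set, such that*

$$
w(0)\ge\psi,\qquad Gw-\partial_tw\le\varepsilon,\qquad w(t_0,x_0)\le N_{t_0}\psi(x_0)+\varepsilon .
$$

*Proof.* **Step 0: reductions.** Truncation changes $Q^f_sg$ by at most $\lambda_Rs$ when $0\le g\le1$. Summing over the steps of a partition, it changes $N_{t_0}\psi$ by at most $\lambda_Rt_0$. It changes $Gw$ by at most $2\lambda_R$ when $0\le w\le2$. So it suffices to treat a truncated model, where (5) and (6) hold.

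Define $\eta>0$ by $\eta e^{ct_0}V(x_0)=\varepsilon/2$. Since $V\ge1$ and $V\to\infty$, there is $\phi\in\mathcal D$ with $\psi\le\phi\le\psi+\eta V$. Put $u(t)=N_t\phi$. Applying (5) at each step of a partition gives

$$
u(t_0,x_0)\le N_{t_0}\psi(x_0)+\varepsilon/2. \tag{8}
$$

Let $K$ bound $|\nabla\phi|$ and all $|A_f\phi|$. By (4), $\|J^\Lambda_s\phi-\phi\|\le Ks$. The contraction property then gives $\|N_s\phi-\phi\|\le Ks$, and by Lemma 3,

$$
\|u(t+s)-u(t)\|\le Ks. \tag{9}
$$

Call a Borel function $U\ge0$ *supermedian* if
$$Q^f_sU(t)\le U(t+s)\qquad\text{for all }f\in F\text{ and }s,t\ge0 .$$
By Lemma 3, $u$ is supermedian. So are $e^{ct}V(x)$ and the nonnegative constants. The property is preserved by forward time shifts, nonnegative linear combinations and averages.

**Step 1: inf-convolution.** For $0<\delta\le1$, set

$$
U(t,x)=\inf_{y\in\mathbb R^d}\Big\{u(t,y)+\frac{e^{ct}}{\delta}\big(|x-y|^2+\delta^2\big)\Big\}.
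$$

This function is nonnegative and locally bounded. By (9) it is an infimum of continuous functions of $(t,x)$, so it is Borel.

*For every $|a|\le\delta$, the translate $(t,x)\mapsto U(t,x-a)$ is supermedian.* To see this, fix $f$ and $y$, and use $X^y_s$ as a competitor in the infimum. By (6),

$$
\begin{aligned}
E[U(t,X^x_s-a)]&\le E[u(t,X^y_s)]+\frac{e^{ct}}{\delta}E\big[|X^x_s-a-X^y_s|^2+\delta^2\big]\\
&\le u(t+s,y)+\frac{e^{c(t+s)}}{\delta}\big(|x-a-y|^2+\delta^2\big).
\end{aligned}
$$

The infimum of the last expression over $y$ is $U(t+s,x-a)$, as required.

There is also a constant $M$, independent of $\delta$, such that for $0\le\tau\le\delta$, $|a|\le\delta$ and all $x$,

$$
U(t_0+\tau,x_0-a)\le u(t_0,x_0)+M\delta,\qquad U(\tau,x-a)\ge\psi(x)-M\delta. \tag{10}
$$

For the first bound, take $y=x_0$ and use (9). For the second, put $r=|x-a-y|$. Then $u(\tau,y)\ge\phi(x)-2K\delta-Kr$ and $r^2/\delta-Kr\ge-K^2\delta/4$.

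**Step 2: averaging.** Let $\rho$ be a smooth probability density with compact support in $(0,\delta)\times\{|a|<\delta\}$. Set

$$
W(t,x)=\iint U(t+\tau,x-a)\,\rho(\tau,a)\,d\tau\,da+M\delta+\delta e^{ct}V(x).
$$

Then $W$ is smooth and supermedian, and $W\to\infty$ as $t+|x|\to\infty$. By (10), $W(0)\ge\psi$. By (8) and (10), $W(t_0,x_0)\le N_{t_0}\psi(x_0)+\varepsilon$ once $\delta$ is small.

**Step 3: capping.** Choose a smooth, concave, nondecreasing $\theta$ on $\mathbb R_+$ with $\theta(r)=r$ for $r\le1$ and $\theta(r)=2$ for $r\ge3$. Put $w=\theta(W)$. Then $w(0)\ge\psi$, $w\le W$, and $w=2$ outside a compact set. By Jensen's inequality, $w$ is supermedian. Since $w(t)\in\mathcal D$, (4) gives, for every $f$,

$$
A_fw(t)=\lim_{s\downarrow0}\frac{Q^f_sw(t)-w(t)}{s}\le\lim_{s\downarrow0}\frac{w(t+s)-w(t)}{s}=\partial_tw(t).
$$

Thus $Gw\le\partial_tw$ in the truncated model. ∎

## 5. Proof of Theorem 1

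### Part (a)

The laws of the solutions of (3) show that $\mathcal R(x)\neq\emptyset$. By an increasing affine change of $\psi$, assume $0\le\psi\le1$. Take $w$ from Lemma 4. Inequality (2) gives $S_t\psi(x)\le w(t,x)+\varepsilon t$ for all $(t,x)$. Since $\varepsilon$ is arbitrary, every sequence $(t_n,x_n)\to(t_0,x_0)$ satisfies
$$\limsup_n S_{t_n}\psi(x_n)\le N_{t_0}\psi(x_0).$$
Lemma 3 gives $\liminf_nS_{t_n}\psi(x_n)\ge N_{t_0}\psi(x_0)$. Hence $S_t\psi=N_t\psi$, and (i) holds. By Lemma 3 again, $S$ is a sublinear Markovian semigroup on $C_b$.

For $\phi\in\mathcal D$ and any $f$, the inequality $Q^f_t\le N_t$ and (2) give

$$
\frac{Q^f_t\phi-\phi}{t}\le\frac{S_t\phi-\phi}{t}\le\frac1t\int_0^tS_s(G\phi)\,ds .
$$

The left side tends to $A_f\phi$. The right side tends to $G\phi$, by (i) and Lemma 2. Taking the supremum over $f$ proves (ii).

### Localising test functions

**Lemma 5.** *Suppose a bounded function $u$ satisfies the subsolution inequality for all test functions that are constant outside a compact set. Let $I\subset(0,\infty)$ be an open interval. Let $\phi$ be smooth and bounded on $I\times\mathbb R^d$, with $\phi\ge u$ there and equality at $(t,x)\in I\times\mathbb R^d$. Then $\partial_t\phi\le G\phi$ at $(t,x)$. The analogous statement holds for supersolutions.*

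*Proof.* Take $\chi_n\in C_c^\infty(I\times\mathbb R^d)$ with values in $[0,1]$, equal to $1$ near $\{t\}\times\{y:|y-x|\le n\}$. Then $\phi_n=\chi_n\phi+(1-\chi_n)\sup u$ is an admissible test function that agrees with $\phi$ near $(t,x)$. At that point,
$$|G\phi_n-G\phi|\le(\|\phi\|+\|u\|)\sup_f\nu_f\big(|k_f(x,\cdot)|>n\big)\le(\|\phi\|+\|u\|)\,\lambda_{n/(1+|x|)}\to0 .$$
For supersolutions, use $\inf u$ in place of $\sup u$. ∎

### Subsolutions lie below $S$

Let $u$ be a bounded subsolution with $u(0)\le\psi$. After an increasing affine change, $u\le1$ and $0\le\psi\le1$. Take $w$ from Lemma 4, and suppose that
$$m=\sup_{t,x}\big(u(t,x)-w(t,x)-2\varepsilon t\big)>0 .$$
The function in parentheses is upper semicontinuous, negative outside a compact set, and nonpositive at $t=0$. So the supremum is attained at a point with $t>0$. Lemma 5, applied there to $w+2\varepsilon t+m$, gives $2\varepsilon\le Gw-\partial_tw$. This contradicts Lemma 4.

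Hence $u(t_0,x_0)\le N_{t_0}\psi(x_0)+\varepsilon(1+2t_0)$. Since $\varepsilon$ and $(t_0,x_0)$ are arbitrary,

$$
u(t)\le N_t\psi=S_t\psi. \tag{11}
$$

### Supersolutions lie above $S$

Let $v$ be a bounded supersolution with $v(0)\ge\psi$. Fix $f\in F$ and $s\ge0$. Since $G\ge A_f$ and $A_f$ is linear, Lemma 5 shows that $(t,x)\mapsto-v(s+t,x)$ is a subsolution of $\partial_tu=A_fu$.

Apply (11) to the model with the single control $f$, for which $N_t=Q^f_t$. It shows that if $g\in C_b$ and $g\le v(s)$, then $Q^f_tg\le v(s+t)$. Consequently $J^\Lambda_tg\le v(s+t)$. Starting from $\psi\le v(0)$ and iterating, we get $J^\Lambda_\pi\psi\le v(t)$ for every partition $\pi$ of $[0,t]$. Thus

$$
S_t\psi=N_t\psi\le v(t). \tag{12}
$$

### Parts (b) and (c)

Let $T$ be any sublinear Markovian semigroup on $C_b$ with properties (i) and (ii), and put $u(t)=T_t\psi$. Since $T_s$ commutes with adding constants, (ii) holds on $\mathcal D$.

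Let $\phi$ be a test function that is constant outside a compact set. Fix $t>0$ and put $g=\partial_t\phi(t)$. Then $\|\phi(t-s)-\phi(t)+sg\|=O(s^2)$, and sublinearity gives
$$-sT_sg\le T_s\big(\phi(t)-sg\big)-T_s\phi(t)\le sT_s(-g).$$
By (i), (ii) and the contraction property,

$$
\lim_{s\downarrow0}\frac{T_s[\phi(t-s)](x)-\phi(t,x)}{s}=(G\phi-\partial_t\phi)(t,x).
$$

If $\phi\ge u$ with equality at $(t,x)$, the numerator is at least $T_s[u(t-s)](x)-u(t,x)=0$. If $\phi\le u$ with equality at $(t,x)$, it is at most $0$. By Lemma 5, the bounded continuous function $u$ is both a subsolution and a supersolution.

Now (11) and (12) give $T_t\psi=S_t\psi$, which is (b). Taking $T=S$ shows that $S_t\psi(x)$ is a viscosity solution. Together with (11) and (12), this proves (c). ∎

## Appendix. The auxiliary statements on envelopes

Nothing above uses this appendix. On the way to their theorem, Criens and Niemann show that the envelopes $v^*$ and $v_*$ of $v(t,x)=S_t\psi(x)$ are a subsolution and a supersolution, with $v^*(0)\le\psi\le v_*(0)$ [CN, Theorem 3.7(i), (ii)]. Under (H) this is contained in Theorem 1. They state it under (E1), (E3) and the following continuity assumptions on each ball:

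- The functions $b_f$ and $\sigma_f\sigma_f^*$ are uniformly bounded and equicontinuous.
- We have $|k_f(x,z)|\le\gamma(z)$ and $|k_f(x,z)-k_f(y,z)|\le\gamma(z)\varkappa(|x-y|)$. Here $\varkappa$ is a modulus of continuity, $\gamma$ satisfies (H1) and (E2), and both may depend on the ball.

For completeness, here is a short proof in that setting. It uses two facts that [CN] also takes from the literature.

1. Under (E1), with all $\mathcal R(x)$ nonempty, $S$ is a semigroup on bounded upper semianalytic functions [Ho, Lemma 4.32 and Remark 4.33].
2. A locally bounded symbol that is continuous in $x$ and satisfies (E3) has a non-explosive solution to its martingale problem from every point [K3, Theorem in the introduction]. So $\mathcal R(x)$ contains a law with any given constant control $f$.

Inequality (2) and Lemma 5 remain valid. So does Lemma 2. On a ball, use (1), split the integral at a level of $\gamma$ below which $h(k)=k$, and replace Lipschitz bounds by moduli of continuity. For large $|x|$, use (E3) and
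$$\nu_f\big(|k_f(x,\cdot)|\ge|x|/2\big)\le c_d\sup_{|\xi|\le1/|x|}|q_f(x,\xi)|,$$
which follows by averaging $1-\cos(\xi\cdot k)$ over $|\xi|\le1/|x|$. The resulting bound on $\|A_f\phi\|$ depends only on the support of $\phi\in C_c^\infty$ and, linearly, on its $C^2$ norm.

Let $\phi$ be constant outside a compact set and touch $v^*$ from above at $(t,x)$, with $t>0$. By the last remark, $H=G\phi-\partial_t\phi$ is a norm-continuous function of time with values in $C_b$. Suppose $H(t,x)<0$. Choose $g\in\mathcal D$ with $g(x)<0$ and $g\ge H(t')$ for all $t'$ near $t$. For $t'$ near $t$ and small $s>0$, fact 1 and two applications of (2) give

$$
v(t',x')\le S_s[\phi(t'-s)](x')\le\phi(t',x')+sg(x')+s^2\|Gg\| .
$$

Let $(t',x')\to(t,x)$ along a sequence that realises $v^*(t,x)$. Then $0\le g(x)+s\|Gg\|$ for all small $s$, a contradiction.

For $v_*$, fix $f$ and bound $S_s$ from below by the expectation under the law from fact 2. The same argument with reversed signs gives $A_f\phi\le\partial_t\phi$ at a point of contact from below. Take the supremum over $f$.

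Finally, (2) gives $v(t)\le g+t\|Gg\|$ for every $g\in\mathcal D$ with $g\ge\psi$. It also gives $v(t)\ge g-t\|G(-g)\|$ for every $g\in\mathcal D$ with $g\le\psi$. Hence $v^*(0)\le\psi\le v_*(0)$. ∎
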